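\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dis}{\operatorname{Dis}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Uns}{\mathrm{Uns}}

\title{Counting colorings of weak expanders via containers for spin systems}
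\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic number of proper $q$-colorings of the middle two layers of the hypercube for every fixed $q\ge3$. Li, McKinley, and Park did this for even $q$, and the problem was open for every odd $q$, including $q=3$. The result is a special case of a convergent cluster expansion for an arbitrary spin system on a regular bipartite graph of large degree $d$. The only hypothesis is that the edge expansion exceeds the return probability of a short random walk by a factor of order $\log^2d$. We also obtain the number and typical range of height functions on the middle layers, and approximate counting algorithms on weak expanders. The proof extends to all spin systems the combination of containers and entropy that Geisler, Kang, Sarantis, and Wdowinski used for the Ising model.

\vspace{0.3cm}
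\noindent\textbf{Keywords.} proper colorings, middle layers, spin systems, container method, entropy, cluster expansion
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
A proper $q$-coloring of a graph $G$ gives each vertex one of $q$ colors so that adjacent vertices get different colors. We write $c_q(G)$ for the number of such colorings. A bipartite graph has an obvious supply of them: split the colors into two halves and use one half on each side. If the graph has large degree and some expansion, one expects almost all colorings to be small perturbations of these, and one hopes to find the asymptotics of $c_q(G)$ by accounting for the perturbations.

This program is complete for the hypercube $Q^d$. Galvin \cite{Gal} proved that $c_3(Q^d)\sim 6e\,2^{2^{d-1}}$, and Kahn and Park \cite{KaP} proved that $c_4(Q^d)\sim 6e\,2^{2^d}$. Building on work of Engbers and Galvin \cite{EG}, Jenssen and Keevash \cite{JK} treated every $q$, and more generally all weighted homomorphisms from even tori of fixed side length.

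Less is known for the \emph{middle layer graph} $M_d$. Its vertices are the subsets of $[2d-1]$ of size $d-1$ or $d$, and adjacency is given by inclusion. It is $d$-regular and bipartite with $n=2\binom{2d-1}{d}$ vertices. Balogh, Garcia, and Li \cite{BGL} counted its independent sets. Li, McKinley, and Park \cite{LMP} counted its $q$-colorings for even $q$ and left the odd case open. Dong and Park \cite{DP} recently studied height functions on $M_d$, and observed that even its $3$-colorings remained out of reach.

The difficulty is easy to locate. The entropy method of Kahn \cite{Kahn} and Galvin and Tetali \cite{GT} determines $\log c_q(M_d)$ up to an additive error $O(n/d)$. When $q$ is odd, one may move a single color from one half of the palette to the other on all sets containing a fixed element. This changes the split on half of the graph, yet it reduces the number of colorings by a factor of only $e^{O(n/d)}$. The entropy bound cannot tell such colorings from the typical ones.

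We work with general spin systems. A \emph{spin system} consists of a finite set $\bS$, activities $\lam_i>0$ for $i\in\bS$, and symmetric interactions $\lam_{ij}\in[0,1]$, normalized so that $\max_{i,j}\lam_{ij}=1$. A \emph{configuration} on $G=(V,E)$ is a map $f:V\to\bS$. Its weight and the partition function are
\[
\om(f)\coloneqq\prod_{v\in V}\lam_{f(v)}\prod_{uv\in E}\lam_{f(u)f(v)},\qquad Z_G\coloneqq\sum_f\om(f).
\]
Taking $\bS=[q]$, $\lam_i=1$ and $\lam_{ij}=\one[i\ne j]$ gives $Z_G=c_q(G)$. Weighted graph homomorphisms and the hard-core, Ising, and Potts models are further examples. For $A\subseteq\bS$ put
\[
\lam(A)\coloneqq\sum_{i\in A}\lam_i,\qquad A^*\coloneqq\{j\in\bS:\lam_{ij}=1\text{ for all }i\in A\},\qquad \eta\coloneqq\max_{A\subseteq\bS}\lam(A)\lam(A^*).
\]
A set $A$ attaining this maximum is \emph{dominant}, and $\cD$ denotes the family of dominant sets. Each $A\in\cD$ describes a ground state, with spins from $A$ on one side of the graph and spins from $A^*$ on the other.

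\subsection{Main themes and results}
Geisler, Kang, Sarantis, and Wdowinski \cite{GKSW}, refining work of Kronenberg and Spinka \cite{KS}, expanded the partition function of the antiferromagnetic Ising model on a large class of weak bipartite expanders that includes $M_d$. Their key step is to find a cheap approximation of the defect set and then to apply an entropy inequality inside that approximation. We show that this idea works for every spin system, once the object being approximated is chosen correctly.

\subsubsection{Expansion}
Let $G$ be a $d$-regular $n$-vertex bipartite graph, and let $P$ be the transition matrix of simple random walk on $G$. Define
\[
h(G)\coloneqq\min_{0<|X|\le n/2}\frac{|E(X,V\setminus X)|}{d|X|},\qquad \rho_r(G)\coloneqq\max_{v\in V}P^{2r}(v,v).
\]

\begin{definition}[Property E]\label{def:E}
Given an integer $r\ge1$ and a constant $C_0$, we say that $G$ has \emph{Property E} if
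\[
h(G)\ge C_0\,\rho_r(G)\log^2d.
\]
\end{definition}

Every $d$-regular graph has $\rho_1=1/d$, so $h(G)\ge C_0\log^2d/d$ always suffices. The graph $M_d$ misses this bound, but it has Property E with $r=2$, since $h(M_d)\ge1/(2d)$ and $\rho_2(M_d)\le2/d^2$.

\subsubsection{Main results}
The quantity $L_{A,j}$ below is the sum of the weights of all clusters of size $j$ in an explicit polymer model, defined in Section~\ref{sec:polymer}. The first of these terms is
\begin{equation}\label{eq:L1}
L_{A,1}=\frac n2\sum_{B\in(A,A^*)}\ \sum_{i\notin B}\frac{\lam_i}{\lam(B)}\Big(\sum_{j\in B^*}\frac{\lam_j\lam_{ij}}{\lam(B^*)}\Big)^{d},
\end{equation}
where the outer sum has the two terms $B=A$ and $B=A^*$.

\begin{theorem}\label{thm:main}
For every spin system and every $r\ge1$ there are constants $C_0,c,d_0>0$ such that the following holds. If $d\ge d_0$ and $G$ is a $d$-regular $n$-vertex bipartite graph with Property E, then, with $h=h(G)$,
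\[
Z_G=\big(1+O(e^{-chn/\log d})\big)\,\eta^{n/2}\sum_{A\in\cD}\exp\Big(\sum_{j\ge1}L_{A,j}\Big).
\]
Moreover, $\sum_{j>t}|L_{A,j}|\le n\,e^{-cht/\log d}$ for all $A\in\cD$ and $t\ge0$.
\end{theorem}

No symmetry between the dominant sets is assumed, and there is no upper bound on $n$. If small sets expand well, the series can be truncated much earlier. Fix $\theta\in(0,1)$ such that
\begin{equation}\label{eq:theta}
\sum_{i\in A}\lam_i\lam_{ij}\le\theta\lam(A)\qquad\text{for all }A\in\cD\text{ and }j\notin A^*.
\end{equation}
Such a $\theta$ exists by the definition of $A^*$.

\begin{theorem}\label{thm:truncate}
In the setting of Theorem~\ref{thm:main}, suppose also that for some fixed integer $s$, any two vertices have at most $s$ common neighbors, and $|N(X)|\ge d|X|/s$ for every set $X$ of at most $d^{r+3}$ vertices on one side of $G$. Then for every fixed $j\ge0$ and every $A\in\cD$, as $d\to\infty$,
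\[
\sum_{i>j}|L_{A,i}|=O\big(nd^{2j}\theta^{(j+1)d}\big).
\]
\end{theorem}

When $\log n=O(d)$, finitely many terms therefore give $Z_G$ up to a factor $1+o(1)$. This settles the coloring problem for the middle layers.

\begin{theorem}\label{thm:middle}
Fix $q\ge3$, and put $a=\lfloor q/2\rfloor$, $a'=\lceil q/2\rceil$ and $\nu=\binom{2d-1}{d}$. Let $J$ be the least integer with $4(1-1/a')^{J+1}<1$. As $d\to\infty$,
\[
c_q(M_d)=(1+o(1))\,\big(1+\one[q\text{ is odd}]\big)\binom qa(aa')^{\nu}\exp(L_1+\dots+L_J),
\]
where $L_j=L_{A,j}$ does not depend on $A\in\cD$. The first two terms are
\[
L_1=\nu(x+x'),\qquad L_2=\nu d\,(z^{d-1}-z^d)-\frac\nu2(x^2+x'^2),
\]
with $x=\frac{a'}{a}(1-\frac1{a'})^d$, $x'=\frac a{a'}(1-\frac1a)^d$ and $z=(1-\frac1a)(1-\frac1{a'})$. In particular,
\[
c_3(M_d)=(1+o(1))\,6\cdot2^{\nu}\exp\big(2^{1-d}\nu\big).
\]
\end{theorem}

A \emph{height function} is a map $F:V\to\Z$ that vanishes at a fixed vertex and satisfies $|F(u)-F(v)|=1$ on every edge. On $Q^d$, every $3$-coloring that vanishes at the fixed vertex is the reduction of a height function modulo $3$. This fails on $M_d$ \cite{DP}, but it turns out to hold for almost all colorings.

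\begin{corollary}\label{cor:height}
The graph $M_d$ has $(1+o(1))\,2\cdot2^\nu\exp(2^{1-d}\nu)$ height functions, and all but a $o(1)$ fraction of them take exactly five values.
\end{corollary}

Theorem~\ref{thm:main} also has an algorithmic consequence. An \emph{FPTAS} is a deterministic algorithm that approximates $Z_G$ within a factor $e^{\eps}$ in time polynomial in $n$ and $1/\eps$.

\begin{corollary}\label{cor:fptas}
For every spin system with rational parameters there is a constant $C_0$ such that, for every sufficiently large fixed $d$, there is an FPTAS for $Z_G$ on $d$-regular bipartite graphs with $h(G)\ge C_0\log^2d/d$.
\end{corollary}

Jenssen, Perkins, and Potukuchi \cite{JPP} obtained an algorithm for independent sets at this level of expansion. The earlier algorithms for colorings \cite{JKP} and general spin systems \cite{GGS} require much stronger expansion.

\subsubsection{Graph containers and entropy}
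Graph containers originate in the work of Sapozhenko \cite{Sap}, and Jenssen and Perkins \cite{JP} first combined them with the cluster expansion. Our polymer model is the natural extension of the one in \cite{JK}. Peled and Spinka \cite{PS1,PS2} developed the use of entropy inside an approximation for spin systems on $\Z^d$. From \cite{KS} and \cite[Section 6]{GKSW} we take the architecture of the weight estimate. It has two regimes, separated at the cost of a factor $\log d$: in one we apply entropy directly to the container, and in the other we first list the exact structures that the container allows.

The new ingredient is the container. We do not approximate the set of vertices that disagree with a ground state. We approximate the \emph{field} that records which ground state each vertex sees locally. Away from a set of defects, the value of this field at a vertex can be read off from an average of its values at the neighbors. Consequently two different fields cannot have a difference that the operator $P^r$ nearly annihilates. A sample of density about $\rho_r$ approximates the image of a field under $P^r$, and so it nearly determines the field.

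The sampling step is Maurey's empirical method \cite{Pis}. Containers were refined iteratively, in a different way, by Jenssen, Malekshahian, and Park \cite{JMP}. The idea of pairing global expansion with a local expansion parameter is due to Hadas and Peled \cite{HP}, who used it to prove long-range order in the hard-core model.

\subsection{Organization}
Section~\ref{sec:prelim} collects notation and standard tools. Section~\ref{sec:polymer} defines the polymer model and derives Theorems~\ref{thm:main} and~\ref{thm:truncate} from two estimates. The containers are constructed in Section~\ref{sec:containers}, the entropy bound is proved in Section~\ref{sec:entropy}, and the two are combined in Section~\ref{sec:weights}. Sections~\ref{sec:nonconfig} and~\ref{sec:KP} prove the two estimates. Section~\ref{sec:examples} contains the applications, and Section~\ref{sec:discussion} some open questions.

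\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic facts}
The spin system and $r$ are fixed. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on the spin system and $r$, and never on $C_0$. The constant $C_0$ is chosen last, and $d$ is always large in terms of all constants. Logarithms are natural.

Until Section~\ref{sec:examples}, $G=(V,E)$ is a $d$-regular $n$-vertex graph with bipartition $(\cO,\cE)$ and Property E. We write $h=h(G)$ and $\rho=\rho_r(G)$. All entries of $P^j$, for $j\ge1$, are at most $1/d$. Also $P^{2r}(v,v)=\sum_uP^r(v,u)^2$, and this sum has at most $\min\{d^r,n\}$ nonzero terms. Hence
\begin{equation}\label{eq:rho}
\max\{d^{-r},1/n\}\le\rho\le1/d\qquad\text{and}\qquad d^{-r}\le h\le1 .
\end{equation}
In particular $hn/\log d\ge C_0\log d$.

For $X\subseteq V$, let $N(X)$ be the set of vertices with a neighbor in $X$, and let $N^j[X]$ be the set of vertices within distance $j$ of $X$. We abbreviate $N^1[X]$ to $N[X]$. A set is \emph{$\ell$-linked} if it is connected in the graph that joins vertices at distance at most $\ell$. For a family $\cF$ of configurations, $\om(\cF)$ is its total weight.

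If $A\in\cD$, then $A\subseteq A^{**}$, so maximality gives $A^{**}=A$ and $A^*\in\cD$. Put $A_v=A$ for $v\in\cE$ and $A_v=A^*$ for $v\in\cO$. We write $A_v^*$ for $(A_v)^*$, so that $A_u=A_v^*$ whenever $uv\in E$. A configuration $f$ \emph{agrees with $A$ at $v$} if $f(v)\in A_v$, and $\Dis_A(f)$ is the set of vertices where it does not. There is a constant $c_*>0$ such that
\begin{equation}\label{eq:gap}
\lam(A\cap B)\,\lam(A^*\cap B^*)\le e^{-c_*}\eta\qquad\text{for all distinct }A,B\in\cD .
\end{equation}
Indeed, the left-hand side is at most $\eta$, and equality would force $A\cap B=A=B$. Finally, set
\[
\xi\coloneqq\frac{\min_i\lam_i}{2\lam(\bS)}\le\frac12 .
\]

\begin{lemma}[see \cite{GK}]\label{lem:connected}
In a graph of maximum degree $\Delta$, a given vertex lies in at most $(e\Delta)^{t-1}$ connected sets of size $t$.
\end{lemma}

We use Shearer's entropy inequality in its dual form.

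\begin{lemma}[Finner \cite{Fin}]\label{lem:finner}
Let $F_1,\dots,F_m$ be nonnegative functions of a finite family of independent random variables, such that each variable is an argument of at most $d$ of the functions. Then $\E\prod_jF_j\le\prod_j(\E F_j^d)^{1/d}$.
\end{lemma}

\subsection{Abstract polymer models and the cluster expansion}
A polymer model consists of a finite set of \emph{polymers}, weights $w(\gamma)\ge0$, and a symmetric, reflexive \emph{incompatibility} relation $\nsim$. Its partition function $\Xi$ is the sum of $\prod_{\gamma\in\Theta}w(\gamma)$ over all sets $\Theta$ of pairwise compatible polymers. A \emph{cluster} is a tuple $\Gamma=(\gamma_1,\dots,\gamma_m)$ whose incompatibility graph on $[m]$ is connected. Its weight is
\[
w(\Gamma)\coloneqq\frac1{m!}\sum_{H}(-1)^{|E(H)|}\prod_{i=1}^m w(\gamma_i),
\]
where $H$ runs over the connected spanning subgraphs of that graph. We write $\Gamma\nsim\gamma$ if $\gamma_i\nsim\gamma$ for some $i$, and we put $g(\Gamma)=\sum_ig(\gamma_i)$ for a function $g$ on polymers.

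\begin{lemma}[Koteck\'y--Preiss \cite{KP}]\label{lem:KP}
Let $\alpha$ and $g$ be nonnegative functions such that every polymer $\gamma$ satisfies
$\sum_{\gamma'\nsim\gamma}w(\gamma')e^{\alpha(\gamma')+g(\gamma')}\le\alpha(\gamma)$.
Then $\log\Xi=\sum_\Gamma w(\Gamma)$, the series converges absolutely, and
$\sum_{\Gamma\nsim\gamma}|w(\Gamma)|e^{g(\Gamma)}\le\alpha(\gamma)$ for every $\gamma$.
\end{lemma}

\section{The polymer model: Proofs of Theorems~\ref{thm:main} and~\ref{thm:truncate}}\label{sec:polymer}

Let $\delta\in(0,\xi/4)$ be a small constant depending only on the spin system. Its value is fixed in Section~\ref{sec:nonconfig}. A \emph{polymer} is a nonempty $2$-linked set $\gamma\subseteq V$ with $|\gamma|\le\delta n$. Two polymers are incompatible if their distance is at most $2$. For $A\in\cD$ and any $D\subseteq V$, define
\[
w_A(D)\coloneqq\eta^{-n/2}\,\om(\{f:\Dis_A(f)=D\}).
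\]
Let $\Xi_A$ be the partition function of the polymer model with weights $w_A$. The \emph{size} $\|\Gamma\|$ of a cluster is the sum of the sizes of its polymers, and
$L_{A,j}\coloneqq\sum_{\|\Gamma\|=j}w_A(\Gamma)$.

\begin{lemma}\label{lem:weights}
The weight $w_A(D)$ is the product of the weights of the $2$-linked components of $D$. Moreover, $w_A(D)\le C^{|D|}\theta^{|N(D)\setminus D|}$.
\end{lemma}

\begin{proof}
We have $\eta^{n/2}=\prod_v\lam(A_v)$, and an edge with both ends outside $D$ has interaction $1$. Summing over the spins outside $D$ gives
\begin{equation}\label{eq:local}
w_A(D)=\sum_{f}\ \prod_{v\in D}\frac{\lam_{f(v)}}{\lam(A_v)}\prod_{\substack{uv\in E\\u,v\in D}}\lam_{f(u)f(v)}\prod_{u\in N(D)\setminus D}\Big(\sum_{i\in A_u}\frac{\lam_i}{\lam(A_u)}\prod_{v\in N(u)\cap D}\lam_{if(v)}\Big),
\end{equation}
where $f$ runs over the maps $D\to\bS$ with $f(v)\notin A_v$ for all $v$. Each factor involves only one $2$-linked component of $D$. Each bracket is at most $\theta$ by \eqref{eq:theta}.
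\end{proof}

Formula \eqref{eq:L1} is the sum of \eqref{eq:local} over all single vertices. We say that $f$ is \emph{close to $A$} if $|\Dis_A(f)|\le\delta n$. A \emph{non-configuration} is an $f$ that is close to no dominant set, or to more than one. The next two lemmas are proved in Sections~\ref{sec:nonconfig} and~\ref{sec:KP}.

\begin{lemma}\label{lem:nonconfig}
The non-configurations have total weight $O(\eta^{n/2}e^{-chn/\log d})$.
\end{lemma}

\begin{lemma}\label{lem:polymersum}
There is a constant $c_1\in(0,1)$ such that, with $\tau\coloneqq c_1h/\log d$, all $A\in\cD$ and $v\in V$ satisfy
\[
\sum_{\gamma\ni v}w_A(\gamma)e^{\tau|\gamma|}\le d^{-r-4}.
\]
\end{lemma}

Put $\hat\om_A(f)=\om(f)$ if all $2$-linked components of $\Dis_A(f)$ are polymers, and $\hat\om_A(f)=0$ otherwise. Let $\hat\om=\sum_{A\in\cD}\hat\om_A$. By Lemma~\ref{lem:weights}, $\sum_f\hat\om_A(f)=\eta^{n/2}\Xi_A$.

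\begin{lemma}\label{lem:approx}
We have $\sum_f|\om(f)-\hat\om(f)|=O(\eta^{n/2}e^{-chn/\log d})$. In particular, the probability measures proportional to $\om$ and to $\hat\om$ have total variation distance $O(e^{-chn/\log d})$.
\end{lemma}

\begin{proof}
Always $|\om(f)-\hat\om(f)|\le|\cD|\,\om(f)$, so Lemma~\ref{lem:nonconfig} handles the non-configurations. Any other $f$ is close to exactly one $B\in\cD$, and then $\hat\om(f)-\om(f)=\sum_{A\ne B}\hat\om_A(f)$. For each $A$, Lemma~\ref{lem:polymersum} gives
\[
\eta^{-n/2}\sum_{f\text{ not close to }A}\hat\om_A(f)\le e^{-\tau\delta n}\prod_\gamma\big(1+w_A(\gamma)e^{\tau|\gamma|}\big)\le\exp(-\tau\delta n+nd^{-r-4}).
\]
This is at most $e^{-\tau\delta n/2}$ by \eqref{eq:rho}. The last assertion follows because $\Xi_A\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\alpha(\gamma)=g(\gamma)=\tau|\gamma|/2$. A polymer incompatible with $\gamma$ meets $N^2[\gamma]$, a set of at most $(d^2+1)|\gamma|$ vertices. By \eqref{eq:rho},
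\begin{equation}\label{eq:room}
2(d^2+1)d^{-r-4}\le\tau/2,
\end{equation}
so Lemma~\ref{lem:polymersum} verifies the hypothesis of Lemma~\ref{lem:KP}. Every cluster is incompatible with some one-vertex polymer. Summing the conclusion of Lemma~\ref{lem:KP} over these polymers gives
\begin{equation}\label{eq:tail}
\sum_\Gamma|w_A(\Gamma)|e^{g(\Gamma)}\le n .
\end{equation}
Thus $\log\Xi_A=\sum_jL_{A,j}$ and $\sum_{j>t}|L_{A,j}|\le ne^{-\tau t/2}$. Lemma~\ref{lem:approx} and $\Xi_A\ge1$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:truncate}]
We prove the stronger bound
\begin{equation}\label{eq:abstail}
\sum_{\|\Gamma\|>j}|w_A(\Gamma)|=O\big(nd^{2j}\theta^{(j+1)d}\big).
\end{equation}
Let $\beta=\log(1/\theta)/(4s)$. If $|\gamma|\le d^{r+3}$, then the larger of $\gamma\cap\cO$ and $\gamma\cap\cE$ has at least $d|\gamma|/(2s)$ neighbors. Hence $w_A(\gamma)\le C^{|\gamma|}e^{-2\beta d|\gamma|}$ by Lemma~\ref{lem:weights}. Keep $\alpha$ as above, but now let $g(\gamma)=\beta d|\gamma|$ if $|\gamma|\le d^{r+3}$, and $g(\gamma)=\tau|\gamma|/2$ otherwise. In the second case $g(\gamma)\ge d^2$. By Lemmas~\ref{lem:connected} and~\ref{lem:polymersum},
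\[
\sum_{\gamma\ni v}w_A(\gamma)e^{\alpha(\gamma)+g(\gamma)}\le d^{-r-4}+\sum_{t\ge1}\big(Cd^2e^{-\beta d}\big)^t\le2d^{-r-4}.
\]
By \eqref{eq:room}, the bound \eqref{eq:tail} holds for this $g$ as well.

Put $j'=4s(j+1)$. A cluster of size at least $j'$ has $g(\Gamma)\ge\min\{\beta dj',d^2\}=\beta dj'$, so these clusters contribute at most $n\theta^{(j+1)d}$ to \eqref{eq:abstail}. Now let $j<i<j'$. The union of a cluster of size $i$ is $2$-linked, so there are $O(nd^{2(i-1)})$ such clusters by Lemma~\ref{lem:connected}. The codegree hypothesis gives $|N(\gamma)\setminus\gamma|\ge d|\gamma|-s|\gamma|^2-|\gamma|$, so each of them has weight $O(\theta^{id})$. Summing over $i$ proves \eqref{eq:abstail}.
\end{proof}

\section{Graph containers}\label{sec:containers}

In Sections~\ref{sec:containers}--\ref{sec:weights} we fix $A\in\cD$, an integer $b\ge1$, and a set $U\subseteq V$ with
\begin{equation}\label{eq:U}
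|U|\le b\,d^{2r+2}.
\end{equation}
Let $\Omega(A,U)$ be the set of configurations that agree with $A$ on $N[v]$ for every $v\notin U$.

A \emph{field} is a map $\pi:V\to\cD\cup\{\bot\}$ that equals $A$ outside $U$. We say that $v$ has \emph{phase} $B$ if $\pi(v)=B\in\cD$, and that $v$ is \emph{disordered} if $\pi(v)=\bot$. A phase is \emph{giant} if more than $(1-\delta)n$ vertices have it. We write $\dist(\pi,\pi')$ for the number of vertices where two fields differ.

The \emph{profile} $y_\pi:V\to\{0,1\}^{\bS}$ is defined by $y_\pi(v)=\one_{B_v}$ if $v$ has phase $B$, and $y_\pi(v)=0$ if $v$ is disordered. The matrix $P$ acts on profiles coordinatewise, so $(Py_\pi)(v)$ is the average of $y_\pi$ over $N(v)$. We use the Euclidean norm on $\mathbb R^{V\times\bS}$.

\begin{definition}\label{def:field}
For $B\in\cD$, a map from a $d$-element set to $\bS$ is \emph{$B$-saturated} if it takes only values in $B$, and takes each of them at least $\xi d$ times.

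The \emph{field $\pi_f$ of a configuration $f$} equals $A$ outside $U$. For $v\in U$, put $\pi_f(v)=B$ if $f|_{N(v)}$ is $B_v^*$-saturated and $f(v)\in B_v$, and put $\pi_f(v)=\bot$ if there is no such $B\in\cD$.

A vertex $v\in U$ is \emph{starved} if some spin $i$ does not appear on $N(v)$ although $(Py_{\pi_f})(v)_i>\xi/4$. A \emph{defect} is a vertex of $U$ that is disordered or starved, and $\Def(f)$ is the set of defects.
\end{definition}

A saturated map determines $B$, so $\pi_f$ is well defined. Directly from the definitions,
\begin{equation}\label{eq:agree}
\text{if }f\in\Omega(A,U)\text{ and }\pi_f(v)=B\in\cD,\text{ then }f\text{ agrees with }B\text{ on }N[v].
\end{equation}
We can now state the main container lemma. It is proved in Section~\ref{sec:weights}.

\begin{lemma}\label{lem:container}
Let $k\ge0$, and let $\cF\subseteq\Omega(A,U)$ be a family in which every $f$ has the following properties.
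\begin{enumerate}
\item[(a)] It has exactly $k$ defects.
\item[(b)] At most $b$ vertices $v$ have $\pi_f(v)\ne A$.
\item[(c)] At least $b$ vertices do not have a giant phase in $\pi_f$.
\end{enumerate}
Then
\[
\om(\cF)\le\eta^{n/2}\exp\Big(-c\Big(k+\frac{hb}{\log d}\Big)\Big).
\]
\end{lemma}

The rest of this section approximates the fields of such configurations. The starting point is a local rule that they obey at most vertices.

\begin{definition}
A vertex $v$ is \emph{stable} in a field $\pi$ if it has a phase $B$, and
\[
(Py_\pi)(v)_i\ge\xi/2\quad\text{for }i\in B_v^*,\qquad (Py_\pi)(v)_i\le\xi/4\quad\text{for }i\notin B_v^*.
\]
Let $\Uns(\pi)$ be the set of vertices of $U$ that are not stable.
\end{definition}

\begin{lemma}\label{lem:stable}
If $f\in\Omega(A,U)$, then $\one_{\Uns(\pi_f)}\le\one_{\Def(f)}+\frac2\xi P\one_{\Def(f)}$. In particular, $|\Uns(\pi_f)|\le\frac3\xi|\Def(f)|$.
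\end{lemma}

\begin{proof}
Let $v\in U$ be a vertex that is not a defect and has at most $\xi d/2$ disordered neighbors. It suffices to show that $v$ is stable. Let $B$ be its phase. A spin $i\in B_v^*$ appears on at least $\xi d$ neighbors of $v$. At least $\xi d/2$ of these neighbors $u$ have a phase, and then $y_{\pi_f}(u)_i=1$ by \eqref{eq:agree}. A spin $i\notin B_v^*$ does not appear on $N(v)$, and $v$ is not starved, so $(Py_{\pi_f})(v)_i\le\xi/4$.
\end{proof}

\begin{lemma}\label{lem:rigid}
There is a constant $c_2>0$ such that the following holds. If $\pi$ and $\pi'$ are fields with $|\Uns(\pi)|,|\Uns(\pi')|\le m$ and $\dist(\pi,\pi')\ge4m$, then
\[
\|P^r(y_\pi-y_{\pi'})\|^2\ge c_2\dist(\pi,\pi').
\]
\end{lemma}

\begin{proof}
Let $D=\dist(\pi,\pi')$, which we may assume is positive, and let $g=y_\pi-y_{\pi'}$. Then $D\le\|g\|^2\le|\bS|D$. The fields differ only in $U$, so at least $D/2$ vertices $v$ are stable in both and have distinct phases $B$ and $B'$. For such a vertex, any spin $i$ in the symmetric difference of $B_v^*$ and $(B'_v)^*$ has $|(Pg)(v)_i|\ge\xi/4$. Therefore $\|Pg\|^2\ge\xi^2D/32$. Since $P$ is symmetric, Jensen's inequality applied to the spectral decomposition of $g$ gives
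\[
\frac{\|P^rg\|^2}{\|g\|^2}\ge\Big(\frac{\|Pg\|^2}{\|g\|^2}\Big)^r\ge\Big(\frac{\xi^2}{32|\bS|}\Big)^r.\qedhere
\]
\end{proof}

We need one elementary count. For real $x\ge\rho^2b$, the number of ways to choose at most $x$ vertices of $U$ and label them by elements of $\cD\cup\{\bot\}$ is at most
\begin{equation}\label{eq:count}
\exp(Cx\log d).
\end{equation}
Indeed, for $z=d^{-4r-2}$ this number is at most $z^{-x}(1+(|\cD|+1)z)^{|U|}$, and $z|U|\le\rho^2b\le x$ by \eqref{eq:rho} and \eqref{eq:U}.

\begin{lemma}\label{lem:family}
Let $m\ge0$, and let $\Pi$ be the set of fields $\pi$ that differ from $A$ at no more than $b$ vertices and have $|\Uns(\pi)|\le m$. There is a family of at most $\exp(C\rho b\log d)$ fields such that every $\pi\in\Pi$ is within distance $2\max\{4m,\rho b\}$ of one of them.
\end{lemma}

\begin{proof}
Put $D_*=\max\{4m,\rho b\}$. We claim that for $D\ge2D_*$, every nonempty $\Pi'\subseteq\Pi$ of diameter at most $D$ can be partitioned into at most $\exp(C\rho D\log d)$ sets of diameter at most $D/2$. The lemma follows from this claim. The set $\Pi$ has diameter at most $2b$, so we apply the claim with $D=2b,b,b/2,\dots$ until $D<2D_*$, and then pick one field from each part.

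To prove the claim, fix $\pi_0\in\Pi'$. Let $K=25|\bS|/c_2$ and $p=K\rho$, so that $p\le1$ by \eqref{eq:rho}. For $\pi\in\Pi'$, the function $g_\pi=y_\pi-y_{\pi_0}$ is supported on at most $D$ vertices of $U$. Let $W$ contain each vertex of this support independently with probability $p$, and put $\tilde g_\pi=p^{-1}g_\pi\one_W$. By independence,
\[
\E\|P^r(g_\pi-\tilde g_\pi)\|^2=\sum_v\Big(\frac1p-1\Big)\sum_{i\in\bS} g_\pi(v)_i^2\,P^{2r}(v,v)\le\frac{|\bS|D}{K}.
\]
By Markov's inequality we can fix a set $W=W_\pi$ with
\[
|W|\le3K\rho D\qquad\text{and}\qquad\|P^r(g_\pi-\tilde g_\pi)\|^2\le3|\bS|D/K.
\]
Partition $\Pi'$ according to the pair $(W_\pi,\pi|_{W_\pi})$. Since $D\ge2\rho b$, the count \eqref{eq:count} shows that there are at most $\exp(C\rho D\log d)$ parts. If $\pi$ and $\pi'$ lie in the same part, then $\tilde g_\pi=\tilde g_{\pi'}$, and so
\[
\|P^r(y_\pi-y_{\pi'})\|^2\le12|\bS|D/K<c_2D/2 .
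\]
As $D/2\ge4m$, Lemma~\ref{lem:rigid} rules out $\dist(\pi,\pi')>D/2$.
\end{proof}

\section{Bounds from entropy}\label{sec:entropy}

The entropy method reduces a global weight to partition functions on $K_{d,d}$. For $\psi:[d]\to\bS$ put
\[
\lam^\psi\coloneqq\prod_{j=1}^d\lam_{\psi(j)},\qquad z(\psi)\coloneqq\sum_{i\in\bS}\lam_i\prod_{j=1}^d\lam_{i\psi(j)}.
\]
Call $\psi$ \emph{unsaturated} if it is not $B$-saturated for any $B\in\cD$. Let $\zeta\in(0,1)$ be an upper bound for all interactions that are smaller than $1$.

\begin{lemma}\label{lem:unsat}
There is a constant $c_3>0$ such that $\sum_{\psi\text{ unsaturated}}\lam^\psi z(\psi)^d\le\eta^de^{-c_3d}$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of spins that $\psi$ takes at least $\sqrt d$ times. There are boundedly many choices for $Y$, so we may fix it. At most $|\bS|\sqrt d$ values of $\psi$ lie outside $Y$. Hence the sum of $\lam^\psi$ over all $\psi$ with this $Y$ is at most $\lam(Y)^de^{o(d)}$. Each $i\notin Y^*$ contributes at most $\lam_i\zeta^{\sqrt d}$ to $z(\psi)$, so $z(\psi)\le\lam(Y^*)+o(1)$. There are three cases.

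If $Y\notin\cD$, then $\lam(Y)\lam(Y^*)<\eta$, and the contribution is at most $\eta^de^{-cd}$.

If $Y\in\cD$ and $\psi$ takes a value outside $Y=Y^{**}$, then \eqref{eq:theta} applied to $Y^*$ gives $z(\psi)\le\theta\lam(Y^*)+o(1)$. These $\psi$ contribute at most $(\theta\eta+o(1))^d$.

In the remaining case $Y\in\cD$, and $\psi$ takes only values in $Y$ but takes one of them fewer than $\xi d$ times. Each $i\in Y$ has $\lam_i/\lam(Y)\ge2\xi$. By Hoeffding's inequality, the sum of $\lam^\psi$ over these $\psi$ is at most $|\bS|e^{-2\xi^2d}\lam(Y)^d$. Their contribution is again at most $\eta^de^{-cd}$.
\end{proof}

The next lemma says that once the field is approximately known, each defect costs a constant factor, while an error in the approximation is almost free.

\begin{lemma}\label{lem:entropy}
Let $\kappa=\min\{c_3/2,\xi^2/8\}$. For every field $\hat\pi$,
\[
\sum_{f\in\Omega(A,U)}\om(f)\exp\Big(\frac\kappa2|\Def(f)|-\frac{\dist(\pi_f,\hat\pi)}{\sqrt d}\Big)\le\eta^{n/2}\exp\big(|U|e^{-\sqrt d}\big).
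\]
\end{lemma}

\begin{proof}
Let $k_\cO$ be the number of disordered vertices in $\cO$ plus the number of starved vertices in $\cE$. Define $k_\cE$ in the same way with the sides exchanged. Then $e^{\kappa|\Def(f)|/2}\le\frac12(e^{\kappa k_\cO}+e^{\kappa k_\cE})$. By symmetry, it suffices to prove the inequality with $\kappa k_\cO$ in place of $\frac\kappa2|\Def(f)|$.

For $v\in\cO$, the value $\pi_f(v)$ is a function of $\psi=f|_{N(v)}$ and $i=f(v)$. We may therefore define
\[
\phi_v(\psi,i)\coloneqq\begin{cases}
\exp\big(\kappa\one[\pi_f(v)=\bot]-d^{-1/2}\one[\pi_f(v)\ne\hat\pi(v)]\big)&\text{if }v\in U,\\
\one[f\text{ agrees with }A\text{ on }N[v]]&\text{if }v\notin U.
\end{cases}
\]
The sum that we must bound is at most
\begin{equation}\label{eq:tilted}
\sum_{f:V\to\bS}\om(f)\prod_{v\in\cO}\phi_v(f|_{N(v)},f(v))\prod_{u\in\cE\cap U}e^{\kappa\one[u\text{ is starved}]}.
\end{equation}
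Put $z_v(\psi)=\sum_i\lam_i\phi_v(\psi,i)\prod_{u\in N(v)}\lam_{i\psi(u)}$.

\smallskip\noindent\textit{Step 1: summing over $\cO$.}
Fix $f|_\cE$ such that $z_v(f|_{N(v)})>0$ for all $v\in\cO$. Other choices contribute nothing. Choose the spins $f(v)$, for $v\in\cO$, independently, with probabilities proportional to the terms of $z_v(f|_{N(v)})$.

Say that a spin $i$ is \emph{offered} at $v$ if either $v\notin U$ and $i\in A_v$, or $v\in U$ and $f|_{N(v)}$ is $B$-saturated for some $B$ with $i\in B^*$. This depends only on $f|_\cE$, and $y_{\pi_f}(v)_i=1$ implies that $i$ is offered at $v$. An offered spin is chosen with probability at least
\[
\frac{\lam_ie^{-1/\sqrt d}}{e^\kappa\lam(\bS)}\ge\xi .
\]
If $u\in\cE\cap U$ is starved, then some spin is offered at more than $\xi d/4$ of its neighbors and is chosen at none of them. This has probability at most $|\bS|e^{-\xi^2d/4}$. With $f|_\cE$ fixed, whether $u$ is starved depends only on the spins in $N(u)$. Lemma~\ref{lem:finner} now gives
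\[
\E\prod_{u\in\cE\cap U}e^{\kappa\one[u\text{ is starved}]}\le\big(1+|\bS|e^{\kappa d-\xi^2d/4}\big)^{|\cE\cap U|/d}\le\exp\big(|\cE\cap U|e^{-\sqrt d}\big).
\]

\smallskip\noindent\textit{Step 2: summing over $\cE$.}
By Step 1, the sum \eqref{eq:tilted} is at most $\exp(|\cE\cap U|e^{-\sqrt d})$ times
\[
\sum_{f:\cE\to\bS}\ \prod_{u\in\cE}\lam_{f(u)}\prod_{v\in\cO}z_v(f|_{N(v)})\le\prod_{v\in\cO}Z_v^{1/d},\qquad\text{where } Z_v\coloneqq\sum_\psi\lam^\psi z_v(\psi)^d .
\]
Here we applied Lemma~\ref{lem:finner} to independent spins with law $\lam_i/\lam(\bS)$. The normalizing factors cancel because $|\cO|=|\cE|$.

If $v\notin U$, then $Z_v=\eta^d$. Let $v\in U$. The unsaturated $\psi$ have $z_v(\psi)\le e^\kappa z(\psi)$, so they contribute at most $\eta^de^{-c_3d/2}$ to $Z_v$ by Lemma~\ref{lem:unsat}. If $\psi$ is $B_v^*$-saturated, where $B\in\cD$, then
\[
z_v(\psi)\le\lam(B_v)\,e^{-\one[B\ne\hat\pi(v)]/\sqrt d}+e^\kappa\lam(\bS)\zeta^{\xi d}.
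\]
The sum of $\lam^\psi$ over these $\psi$ is at most $\lam(B_v^*)^d$. They therefore contribute at most
\[
\eta^d\,e^{-\sqrt d\,\one[B\ne\hat\pi(v)]}(1+e^{-cd}).
\]
At most one $B$ equals $\hat\pi(v)$, so $Z_v\le\eta^d(1+Ce^{-\sqrt d})$. Hence $Z_v^{1/d}\le\eta\exp(e^{-\sqrt d})$ for $v\in U$, and the lemma follows.
\end{proof}

\section{Bounding weights of configurations with a given approximation}\label{sec:weights}

Lemma~\ref{lem:entropy} is effective when there are many defects. When there are few, we can afford to specify the field exactly, and the saving comes from its interfaces. Let $I(\pi)$ be the number of edges whose two ends have distinct phases in $\cD$.

\begin{lemma}\label{lem:exact}
Let $\pi$ be a field with at most $k$ disordered vertices, in which at least $b$ vertices do not have a giant phase. Then
\[
\om(\{f\in\Omega(A,U):\pi_f=\pi\})\le\eta^{n/2}\exp(Ck-c_*\delta hb/2).
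\]
\end{lemma}

\begin{proof}
For a disordered vertex $v$ let $\Lambda_v=\bS$. For any other vertex $v$, let $\Lambda_v$ be the intersection of the sets $B_v$ over all phases $B$ that occur in $N[v]$. By \eqref{eq:agree}, every $f$ under consideration has $f(v)\in\Lambda_v$ for all $v$. Interactions are at most $1$, so the total weight is at most
\[
\prod_{v\in V}\lam(\Lambda_v)=\prod_{uv\in E}\big(\lam(\Lambda_u)\lam(\Lambda_v)\big)^{1/d}.
\]
If $u$ and $v$ have the same phase, then $\lam(\Lambda_u)\lam(\Lambda_v)\le\eta$. If they have distinct phases, this product is at most $e^{-c_*}\eta$ by \eqref{eq:gap}. For the remaining edges, of which there are at most $dk$, it is at most $\lam(\bS)^2$. The total weight is thus at most $\eta^{n/2}\exp(Ck-c_*I(\pi)/d)$.

Let $X$ be the set of vertices with a given phase that is not giant. Then
\[
|E(X,V\setminus X)|\ge hd\min\{|X|,n-|X|\}\ge\delta hd|X|.
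\]
These sets together contain at least $b-k$ vertices. Summing over them gives $2I(\pi)+dk\ge\delta hd(b-k)$, and so $I(\pi)/d\ge\delta hb/2-k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:container}]
By Lemma~\ref{lem:stable}, we may apply Lemma~\ref{lem:family} with $m=3k/\xi$. It gives at most $\exp(C\rho b\log d)$ fields $\hat\pi$ such that each $f\in\cF$ has
\[
\dist(\pi_f,\hat\pi)\le D\coloneqq2\max\{4m,\rho b\}\le C(k+\rho b)
\]
for one of them. Property E says that
\begin{equation}\label{eq:useE}
\rho b\log d\le\frac1{C_0}\cdot\frac{hb}{\log d}.
\end{equation}
Let $\eps\in(0,1)$ be a small constant, chosen in the first case below independently of $C_0$.

\smallskip\noindent\textit{Case 1:} $k<\eps hb/\log d$.
By \eqref{eq:count}, at most $\exp(CD\log d)$ fields lie within distance $D$ of a given $\hat\pi$. So the configurations in $\cF$ have at most $\exp(C(k+\rho b)\log d)$ distinct fields. Lemma~\ref{lem:exact} and \eqref{eq:useE} give
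\[
\eta^{-n/2}\om(\cF)\le\exp\Big(C\eps hb+\frac{Chb}{\log d}-\frac{c_*\delta hb}{2}\Big)\le\exp\Big(-\frac{c_*\delta hb}{4}\Big),
\]
provided that $\eps$ is small enough. This suffices, since $hb\ge k+hb/\log d$.

\smallskip\noindent\textit{Case 2:} $k\ge\eps hb/\log d$.
Apply Lemma~\ref{lem:entropy} to each $\hat\pi$. Since $|U|e^{-\sqrt d}\le\rho b$ by \eqref{eq:rho} and \eqref{eq:U}, we get
\[
\eta^{-n/2}\om(\cF)\le\exp\Big(C\rho b\log d-\frac{\kappa k}2+\frac{D}{\sqrt d}\Big)\le\exp\Big(C\rho b\log d-\frac{\kappa k}3\Big).
\]
By \eqref{eq:useE} we have $\rho b\log d\le k/(\eps C_0)$. For large $C_0$ the last expression is therefore at most $e^{-\kappa k/4}$. This suffices, since $k\ge\frac\eps2(k+hb/\log d)$.
\end{proof}

\section{Bounding weights of non-configurations}\label{sec:nonconfig}

\begin{proof}[Proof of Lemma~\ref{lem:nonconfig}]
Suppose first that $f$ is close to two distinct sets $A,B\in\cD$. Then $f(v)\in A_v\cap B_v$ at all but at most $2\delta n$ vertices. For any $z\in(0,1)$, the total weight of such $f$ is at most
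\[
z^{-2\delta n}\Big[\big(\lam(A\cap B)+z\lam(\bS)\big)\big(\lam(A^*\cap B^*)+z\lam(\bS)\big)\Big]^{n/2}.
\]
By \eqref{eq:gap}, we can fix $z$ so that the expression in square brackets is at most $e^{-c_*/2}\eta$ for all $A\ne B$. We then fix $\delta\in(0,\xi/4)$ so that $z^{-2\delta}\le e^{c_*/8}$. These choices depend only on the spin system, and the weight is at most $\eta^{n/2}e^{-c_*n/8}$.

Now consider the configurations that are close to no dominant set. Take $U=V$, $b=n$, and any $A\in\cD$, so that $\Omega(A,U)$ contains every configuration. By \eqref{eq:agree}, if the phase $B$ is giant in $\pi_f$, then $f$ is close to $B$. So no phase is giant, and conditions (b) and (c) of Lemma~\ref{lem:container} hold. Summing the bound of that lemma over $k\ge0$ gives $O(\eta^{n/2}e^{-chn/\log d})$.
\end{proof}

\section{Verifying the Koteck\'y--Preiss condition}\label{sec:KP}

It remains to prove Lemma~\ref{lem:polymersum}. For this we must locate a polymer cheaply, that is, find a set $U$ to which Lemma~\ref{lem:container} applies.

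Fix $A\in\cD$ and $v_0\in V$. For each polymer $\gamma\ni v_0$, fix a maximal set $T\subseteq\gamma$ that contains $v_0$ and whose vertices have pairwise distances greater than $2r$. Then $\gamma\subseteq N^{2r}[T]$, so $T$ is $(4r+2)$-linked. Put $U=N^{2r+1}[T]$, which contains $N[\gamma]$.

Every $f$ with $\Dis_A(f)=\gamma$ lies in $\Omega(A,U)$. Define its field and its defects with respect to this $U$, and put
\[
S=\{v:\pi_f(v)\ne A\},\qquad b=|S|,\qquad k=|\Def(f)|.
\]
By \eqref{eq:agree} we have $N[\gamma]\subseteq S\subseteq U$. In particular $|T|\le|\gamma|\le b$, and so \eqref{eq:U} holds.

\begin{lemma}\label{lem:giant}
No phase other than $A$ is giant in $\pi_f$.
\end{lemma}

\begin{proof}
Suppose that $B\ne A$ is giant. Then more than $n/4$ vertices on each side have phase $B$, and they all lie in $U$. Since $\lam(A)\lam(A^*)=\lam(B)\lam(B^*)$, at least one of $B\setminus A$ and $B^*\setminus A^*$ is nonempty. By saturation, on one of the two sides every vertex of phase $B$ has at least $\xi d$ neighbors in $\gamma$. Counting edges gives $|\gamma|\ge\xi n/4>\delta n$, a contradiction.
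\end{proof}

\begin{lemma}\label{lem:T}
We have $|T|\le C(\rho b+k/d)$.
\end{lemma}

\begin{proof}
Let $v\in S$ be stable, with phase $B\ne A$. Each neighbor of $v$ outside $S$ has profile $\one_{A_v^*}$. If there is a spin in $B_v^*\setminus A_v^*$, stability therefore gives $P\one_S(v)\ge\xi/2$. Otherwise there is a spin in $A_v^*\setminus B_v^*$, and stability gives $P\one_S(v)\ge1-\xi/4\ge\xi/2$. Together with Lemma~\ref{lem:stable}, this shows that
\begin{equation}\label{eq:spread}
P\one_S\ge\frac\xi2\big(\one_S-\one_{\Uns(\pi_f)}\big)\ge\frac\xi2\Big(\one_S-\one_{\Def(f)}-\frac2\xi P\one_{\Def(f)}\Big).
\end{equation}
Fix $t\in T$. Let $b_t$ and $k_t$ be the numbers of vertices of $S$ and of $\Def(f)$ in $N^r[t]$, and put $p_j=P^j\one_S(t)$. We have $p_1=1$ because $N(t)\subseteq S$. Also $P^j\one_{\Def(f)}(t)\le k_t/d$ for $1\le j\le r$. Applying $P^j$ to \eqref{eq:spread} gives
\[
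p_{j+1}\ge\frac\xi2p_j-\frac{3k_t}{2d}\qquad\text{for }1\le j<r,
\]
and hence $p_r\ge(\xi/2)^{r-1}-2k_t/d$. On the other hand, $p_r\le\sqrt{\rho b_t}$ by the Cauchy--Schwarz inequality. It follows that $\rho b_t+k_t/d\ge c$. The balls $N^r[t]$ are disjoint, so summing over $t\in T$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:polymersum}]
The sum in the lemma equals $\eta^{-n/2}\sum_f\om(f)e^{\tau|\Dis_A(f)|}$, taken over all $f$ for which $\Dis_A(f)$ is a polymer containing $v_0$. Group these $f$ by the triple $(b,k,T)$, and write $x=k+hb/\log d$. By Lemma~\ref{lem:giant}, each group satisfies the hypotheses of Lemma~\ref{lem:container}. So it has weight at most $\eta^{n/2}e^{-c_4x}$, where the constant $c_4\in(0,1)$ does not depend on $C_0$.

By Property E, for large $d$,
\begin{equation}\label{eq:cheap}
(\rho b+k/d)\log d\le x/C_0 .
\end{equation}
This has two consequences. First, by Lemmas~\ref{lem:connected} and~\ref{lem:T}, the number of possible sets $T$ for given $b$ and $k$ is at most
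\[
\exp\big(C(\rho b+k/d)\log d\big)\le e^{Cx/C_0}\le e^{c_4x/4}.
\]
Second, since $|T|\ge1$, Lemma~\ref{lem:T} and \eqref{eq:cheap} show that every nonempty group has $x\ge cC_0\log d$.

Take $c_1=c_4/4$, so that $e^{\tau|\gamma|}\le e^{\tau b}\le e^{c_4x/4}$. Then
\[
\sum_{\gamma\ni v_0}w_A(\gamma)e^{\tau|\gamma|}\le\sum_{\substack{b\ge1,\ k\ge0\\x\ge cC_0\log d}}e^{-c_4x/2}\le d^{-cC_0}\sum_{b\ge1,\ k\ge0}e^{-c_4x/4}\le d^{-cC_0}\cdot\frac{C\log d}{h}.
\]
Since $h\ge d^{-r}$, this is at most $d^{-r-4}$ when $C_0$ is large enough.
\end{proof}

\section{Concrete examples}\label{sec:examples}

We use the standard inequality $h(G)\ge(1-\sigma)/2$, where $\sigma$ is the second largest eigenvalue of $P$.

\subsection{The middle layer graph}
The adjacency eigenvalues of $M_d$ are $\pm1,\dots,\pm d$, and $d$ is simple \cite{BCN}. Hence $h(M_d)\ge1/(2d)$. Two vertices have at most one common neighbor, so
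\[
\rho_2(M_d)=\frac1{d^2}+\frac{d(d-1)}{d^4}\le\frac2{d^2}.
\]
Thus $M_d$ has Property E with $r=2$, for any $C_0$ and all large $d$.

Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lov} states that a family of $\binom td$ sets of size $d$, with $t\ge d$ real, has a shadow of size at least $\binom t{d-1}$. If $X$ lies in the upper layer and $|X|=\binom td\le d^5$, then $t\le d+6$, and so $|N(X)|\ge d|X|/7$. Complementation is an automorphism that exchanges the layers, so the same holds in the lower layer. Therefore Theorem~\ref{thm:truncate} applies to $M_d$ with $s=7$, for every spin system.

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
For colorings, $A^*=[q]\setminus A$. So $\eta=aa'$, and the dominant sets are the sets of size $a$ or $a'$. There are $(1+\one[q\text{ is odd}])\binom qa$ of them. Permutations of the colors and the exchange of the layers show that $L_{A,j}$ does not depend on $A$. We may take $\theta=1-1/a'$. Since $n\le4^d$, the choice of $J$ gives $nd^{2J}\theta^{(J+1)d}=o(1)$. The asymptotic formula now follows from Theorems~\ref{thm:main} and~\ref{thm:truncate}.

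To compute the first two terms, let $|A|=a$. By \eqref{eq:local}, a single vertex has weight $x$ in $\cE$ and weight $x'$ in $\cO$. This gives $L_1$. The clusters of size two give
\[
L_2=-\frac12\sum_{v}w_A(\{v\})^2+\sum_{\{u,v\}}\big(w_A(\{u,v\})-w_A(\{u\})w_A(\{v\})\big),
\]
where the second sum is over unordered pairs at distance $1$ or $2$.

Two vertices of $\cE$ at distance $2$ have one common neighbor. Distinguishing whether their colors are equal, we find that the pair has weight
\[
\frac1{a^2}\Big(1-\frac1{a'}\Big)^{2d-2}\Big[a'\Big(1-\frac1{a'}\Big)+a'(a'-1)\Big(1-\frac2{a'}\Big)\Big]=x^2 .
\]
So these pairs contribute nothing, and the same holds for pairs in $\cO$. Each of the $\nu d$ adjacent pairs has weight $z^{d-1}$, while $xx'=z^d$. This gives $L_2$.

For $q=3$ we have $J=2$, $x=2^{1-d}$ and $x'=z=0$. Then $L_2=-2\nu4^{-d}=o(1)$, because $\nu=O(4^d/\sqrt d)$.
\end{proof}

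\begin{proof}[Proof of Corollary~\ref{cor:height}]
Identify the three colors with $0,1,-1$ modulo $3$. Say that a coloring \emph{lifts} if it is the reduction of an integer function that changes by $\pm1$ along every edge. A lift is unique up to adding a multiple of $3$. Every permutation of the colors is affine, so permuting the colors affects neither the existence of a lift nor its number of values. The height functions correspond bijectively to the colorings that lift and vanish at the fixed vertex. It therefore suffices to show that almost every $3$-coloring has a lift with exactly five values.

By Lemma~\ref{lem:approx} and symmetry, we may sample $f$ proportionally to $\hat\om_A$ with $A=\{0\}$. A given polymer $\gamma$ is then a component of $\Dis_A(f)$ with probability at most $w_A(\gamma)$. By \eqref{eq:abstail} with $j=2$, with probability $1-o(1)$ all components have at most two vertices. Assume that this is so.

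A vertex of $\cO$ with color $0$ would put all of its neighbors in $\Dis_A(f)$. Hence $\Dis_A(f)\subseteq\cE$, and all vertices of $\cO$ have color $\pm1$. A vertex of $\cE$ with color $\pm1$ has all its neighbors colored $\mp1$. We obtain a lift by sending each such vertex to $\mp2$ and every other vertex to its color. This lift takes all five values $-2,\dots,2$ if both colors occur on $\Dis_A(f)$, since $\cE\ne\Dis_A(f)$.

Each component $\gamma$ is monochromatic, because two of its vertices have a common neighbor of nonzero color. Negating the colors on $N[\gamma]$ gives another proper coloring with the same disagreement set. So, given that there are $\ell$ components, all of size at most two, the probability that at most one color occurs on them is at most $2^{1-\ell}$. Finally, \eqref{eq:abstail} with $j=1$ shows that both $\sum_\gamma w_A(\gamma)$ and $\log\Xi_A$ equal $(1+o(1))L_1$. Thus
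\[
\E\,2^{-\ell}\le\Xi_A^{-1}\exp\Big(\frac12\sum_\gamma w_A(\gamma)\Big)=e^{-(1/2+o(1))L_1}=o(1).\qedhere
\]
\end{proof}

\subsection{Percolated graphs and tori}
Let $G_p$ keep each edge of $G$ independently with probability $p\in(0,1]$. Then $\E\,c_q(G_p)=Z_G$ for the Potts model with $\lam_i=1$ and $\lam_{ij}=1-p\one[i=j]$. This is the analogue for colorings of the identity used in \cite{KS,GKSW}. The dominant sets are the same as for proper colorings, and we may take $\theta=1-p/a'$. For fixed $q\ge3$ and $p$, Theorems~\ref{thm:main} and~\ref{thm:truncate} therefore give $\E\,c_q((M_d)_p)$ up to a factor $1+o(1)$ from finitely many terms. The first term is
\[
L_1=\nu\Big[\frac{a'}a\Big(1-\frac p{a'}\Big)^d+\frac a{a'}\Big(1-\frac pa\Big)^d\Big].
\]

Next let $G=\Z_m^t$, where $m\ge4$ is even and $m\le t^K$ for a fixed $K$. Here $d=2t$ and $1-\sigma=(1-\cos(2\pi/m))/t$, so $h(G)=\Omega(t^{-2K-1})$. A closed walk of length $2r$ moves in at most $r$ coordinates, so $\rho_r(G)=O(t^{-r})$. Property E holds for any fixed $r>2K+1$ and large $t$. Thus Theorem~\ref{thm:main} covers every spin system on even tori whose side length grows polynomially with the dimension.

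\subsection{Approximate counting}
We use the following fact from \cite{HPR,JKP}. Suppose that the polymers are connected sets in an $n$-vertex graph of bounded degree, that two of them are incompatible when their union is connected, and that each weight can be computed in time exponential in the size of the polymer. Then the total weight of the clusters of size at most $t$ can be computed in time $n^{O(1)}e^{O(t)}$.

\begin{proof}[Proof of Corollary~\ref{cor:fptas}]
Apply Theorem~\ref{thm:main} with $r=1$. Since $d$ is fixed, its error term is at most $C'e^{-c'n}$ and its tail bound is at most $ne^{-c't}$, for constants $c',C'>0$ that may depend on $d$. Let $\eps\in(0,1)$. If $\eps\le4C'e^{-c'n}$, we sum over all $|\bS|^n$ configurations, which takes time polynomial in $n$ and $1/\eps$. Otherwise we take $t=\lceil\log(4n/\eps)/c'\rceil$ and compute $\sum_{j\le t}L_{A,j}$ for each $A\in\cD$. The fact above applies to the square of $G$, with weights computed from \eqref{eq:local}. Substituting the truncated sums into Theorem~\ref{thm:main} gives the required approximation.
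\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} uses the graph only through the two numbers $h$ and $\rho_r$. Of the two logarithms in Property E, one pays for the positions of the sampled vertices in Lemma~\ref{lem:family}. The other separates the two cases in Section~\ref{sec:weights}. We do not know whether either is needed.

\begin{question}
Fix a spin system and $r$. Does $h(G)\ge C_0\rho_r(G)$, with $C_0$ and $d$ large, imply that a typical configuration is close to a single dominant set?
\end{question}

The spin system is fixed throughout this paper, and we have not tracked how the constants depend on it. In particular, we do not recover the range of vanishing fugacity treated in \cite{GKSW,JMP}. For colorings, the corresponding problem is to let $q$ grow with $d$.

\begin{question}
For which $q=q(d)$ does the cluster expansion around the dominant sets give the asymptotics of $c_q(M_d)$? Does $q\le cd/\log d$ suffice?
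\end{question}

\end{document}
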